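\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts,esint}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\pa}{{\partial}}
\newcommand{\na}{{\nabla}}
\newcommand{\eps}{{\varepsilon}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cp}{cap}
\newcommand{\para}{\medskip\noindent}

\title{Optimal bounds on the effective friction \\ of small spherical inclusions that may cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Laplace and Stokes equations outside $n \gg 1$ balls of radius $1/n$, whose centers have a limit density $\rho$. The strange term $4\pi\rho$ and the Brinkman term $6\pi\rho$ are known to appear under non-clustering assumptions. We remove these assumptions and ask which effective coefficients can then arise. We show that the friction matrix $M$ never exceeds $6\pi\rho$, and that the possible isotropic frictions are exactly those between $0$ and $6\pi\rho$. When the distances between the balls are large compared to their radius, a positive matrix field with $|M| \ge 4\pi\rho$ can arise if and only if $\tr M^{-1} + (6\pi\rho)^{-1} \le 4/|M|$. One of our tools is a sharp inequality: the drag of any finite union of balls is at most the sum of the drags of these balls.
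\end{abstract}

\section{Introduction}
For each $n$, we are given closed balls $B_i$, $1 \le i \le n$, with centers $x_i = x_{i,n}$ and radius $\frac1n$, all contained in a fixed compact set $K \subset \R^3$. We write $E_n = \cup_i B_i$ and $\Omega_n = \R^3 \setminus E_n$. Our standing assumptions are that
\begin{equation} \label{H0} \tag{H0}
\frac1n \sum_{i=1}^n \delta_{x_i} \rightarrow \rho(x) dx \quad \text{weakly, with } \rho \in L^\infty(\R^3),
\end{equation}
and that the balls stay away from contact:
\begin{equation} \label{H1} \tag{H1}
\exists c > 2, \quad \forall n, \quad d_n := \min_{i \neq j} |x_i - x_j| \ge \frac{c}{n}.
\end{equation}
Two problems will be studied side by side.
\begin{description}
\item[i)] The diffusion problem:
\begin{equation} \label{Diff}
-\Delta u_n = g \quad \text{in } \Omega_n, \qquad u_n = 0 \quad \text{on } E_n.
\end{equation}
\item[ii)] The drag problem:
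\begin{equation} \label{Sto}
-\Delta u_n + \na p_n = g, \quad \dv u_n = 0 \quad \text{in } \Omega_n, \qquad u_n = 0 \quad \text{on } E_n.
\end{equation}
\end{description}
As $n \to \infty$, one looks for effective models in $\R^3$ of the form
\begin{gather}
-\Delta u + V u = g, \label{Diff_eff} \\
-\Delta u + \na p + M u = g, \quad \dv u = 0. \label{Sto_eff}
\end{gather}
Adding up the contributions of isolated balls suggests $V = 4\pi\rho$ and $M = 6\pi\rho I$. These values have been justified in three kinds of settings.
\begin{itemize}
\item The centers are at distance of order $n^{-1/3}$ from one another. See Cioranescu and Murat \cite{CM}, Allaire \cite{All}, and Desvillettes, Golse and Ricci \cite{DGR}.
\item The centers are random. See Giunti and H\"ofer \cite{GH}, Carrapatoso and Hillairet \cite{CH}, and H\"ofer and Jansen \cite{HJ} for optimal rates and fluctuations.
\item The centers obey a deterministic non-clustering condition. For diffusion, Papanicolaou and Varadhan \cite{PV} use
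\begin{equation} \label{PV}
\frac{1}{n^2} \sum_{i \neq j} \frac{1}{|x_i - x_j|} \rightarrow \iint \frac{\rho(x)\rho(y)}{|x-y|} dx dy.
\end{equation}
For the Stokes system, Hillairet \cite{Hil} combines a bound on local concentrations with
\begin{equation} \label{H1s} \tag{H1$^\sharp$}
n d_n \rightarrow +\infty.
\end{equation}
G\'erard-Varet \cite[Theorems 1 and 2]{GV} treats \eqref{Diff} and \eqref{Sto} under \eqref{H0}-\eqref{H1} and conditions called (H2) and (H2'), each of which implies \eqref{PV}.
\end{itemize}
Clusters can change the limit, see the final section of \cite{Hil}. Abstract compactness theorems, such as that of Dal Maso and Mosco \cite{DM} for \eqref{Diff}, give the form of the effective equation, but do not say which matrices $M$ are compatible with a given $\rho$. For diffusion, subadditivity of the capacity gives at once $V \le 4\pi\rho$. As stressed in \cite{GH}, incompressibility rules out this argument for the Stokes system. The inequalities of \cite{BWGH} between drag and capacity, which support the approximation of Hubbard and Douglas \cite{HD}, bound the drag from below.

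\para
Our purpose is to extend Theorems 1 and 2 of \cite{GV} by keeping \eqref{H0}-\eqref{H1} and removing (H2) and (H2') altogether. The question becomes one of optimal bounds, comparable to the description of all conductivities of a mixture with given proportions \cite{Tar}. We prove that $M \le 6\pi\rho I$ always holds, and we compare the defect of $M$ with that of $V$, pointwise and in both directions. We then show that every positive matrix field such that
\begin{equation} \label{closure}
\tr M^{-1} + \frac{1}{6\pi\rho} \le \frac{4}{|M|}
\end{equation}
is a limit, where $|M|$ is the largest eigenvalue. Conversely, under \eqref{H1s}, inequality \eqref{closure} is necessary wherever $|M|$ is at least two thirds of the Brinkman value. In the remaining cases we obtain a slightly weaker inequality, see Section \ref{sec_disc}.

\section{Strategy and results}
Let $\dot H^1 = \{u \in L^6(\R^3), \ \na u \in L^2\}$, and let $\dot H^1_\sigma$ be the corresponding space of divergence-free fields. All solutions are variational solutions in these spaces, with $g \in L^{6/5}$. Let $V \ge 0$ be a scalar field and $M \ge 0$ a field of symmetric matrices, both bounded and compactly supported. We call $(V,M)$ an {\em effective pair} if, along one subsequence and for all $g$, the solutions of \eqref{Diff} and \eqref{Sto} converge weakly to those of \eqref{Diff_eff} and \eqref{Sto_eff}.

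\para
Our strategy is to derive pointwise bounds on $(V,M)$ from inequalities on finite clusters that are uniform in the number of balls. If $E$ is a finite union of closed balls, its capacity and its (symmetric) resistance matrix are defined by
\begin{align*}
\cp(E) & = \min \big\{ \|\na z\|_{L^2}^2, \ z \in \dot H^1, \ z = 1 \text{ on } E \big\}, \\
\mR(E) e \cdot e & = \min \big\{ \|\na z\|_{L^2}^2, \ z \in \dot H^1_\sigma, \ z = e \text{ on } E \big\}, \quad e \in \R^3.
\end{align*}
Both scale like a length. For a ball of radius $a$, they equal $4\pi a$ and $6\pi a I$.

\begin{theorem} \label{theo_cluster}
Let $E$ be a finite union of closed balls, possibly overlapping, with radii $a_i > 0$, and let $A = \sum_i a_i$. Define $\kappa$ and $X$ by $\cp(E) = 4\pi A (1+\kappa)^{-1}$ and $\mR(E) = 6\pi A (I+X)^{-1}$. Then
\begin{equation} \label{bounds}
\kappa \ge 0, \qquad X \ge \frac{2}{\pi} \kappa I, \qquad \tr X \le 3\kappa.
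\end{equation}
In particular, $\mR(E) \le 6\pi A I$.
\end{theorem}
\noindent
The first inequality in \eqref{bounds} is classical, and the third is due to \cite{BWGH}. The point is the second one. We prove it by superposing unidirectional flows, which are automatically divergence-free. This reduces the problem to the capacities of the shadows of $E$, with no loss for a single ball.

\begin{theorem} \label{theo_limit}
Assume \eqref{H0}-\eqref{H1}. Every subsequence of configurations has an effective pair. Every effective pair satisfies almost everywhere
$$ 0 \le V \le 4\pi\rho, \qquad V I \le M \le 6\pi\rho I, $$
and $M = 0$ where $V = 0$. Almost everywhere on $\{V > 0\}$, the quantities $\kappa$ and $X$ defined by
\begin{equation} \label{defX}
V = \frac{4\pi\rho}{1+\kappa}, \qquad M = 6\pi\rho \, (I+X)^{-1}
\end{equation}
satisfy \eqref{bounds}.
\end{theorem}
\noindent
Thus, at almost every point, the Brinkman value is reached in one direction if and only if it is reached in all directions, if and only if $V = 4\pi\rho$. In particular, the conclusions of Theorems 1 and 2 of \cite{GV} are equivalent. We recover both in Section \ref{sec_disc}, under \eqref{PV}.

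\para
The next two theorems involve the cone of symmetric matrices
$$ \mC = \Big\{ X, \quad X \ge \frac14 (\tr X) I \Big\}. $$
Under \eqref{defX}, the condition $X \in \mC$ is the same as \eqref{closure}.

\begin{theorem} \label{theo_sharp}
Assume \eqref{H0}-\eqref{H1s}, and let $(V,M)$ be an effective pair. Almost everywhere on $\{|M| \ge 4\pi\rho > 0\}$, one has $X \ge \frac34 \kappa I$, and therefore $X \in \mC$.
\end{theorem}

\begin{theorem} \label{theo_real}
Let $\rho$ be a bounded and compactly supported probability density, $X : \R^3 \to \mC \cup \{\infty\}$ a measurable map, and $\kappa = \frac13 \tr X$. Define $(V,M)$ by \eqref{defX}, and by $(0,0)$ where $X = \infty$. There are configurations, contained in a fixed compact set and satisfying \eqref{H0}-\eqref{H1s}, for which $(V,M)$ is the effective pair of the whole sequence.
\end{theorem}
\noindent
Hence the constant $\frac34$ in Theorem \ref{theo_sharp} and the constant $3$ in \eqref{bounds} are optimal. Together, Theorems \ref{theo_limit}, \ref{theo_sharp} and \ref{theo_real} give the following exact descriptions.

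\begin{corollary} \label{coro}
Fix $\rho$. All conditions below are meant almost everywhere.
\begin{description}
\item[a)] The coefficients $V$ that occur under \eqref{H0}-\eqref{H1} are exactly those with $0 \le V \le 4\pi\rho$.
\item[b)] The isotropic frictions $M = mI$ that occur under \eqref{H0}-\eqref{H1} are exactly those with $0 \le m \le 6\pi\rho$.
\item[c)] A field $M$ with $|M| \ge 4\pi\rho$ occurs under \eqref{H0}-\eqref{H1s} if and only if it vanishes on $\{\rho = 0\}$, and is positive definite and satisfies \eqref{closure} on $\{\rho > 0\}$.
\end{description}
\end{corollary}

\section{Proofs}
We use the fundamental solutions
$$ G(x) = \frac{1}{4\pi|x|}, \qquad G_{St}(x) = \frac12 G(x) \, (I + \hat x \otimes \hat x), \qquad \hat x = \frac{x}{|x|}. $$
For scalar measures, we set $\mI(\mu,\nu) = \iint G(x-y) d\mu(x) d\nu(y)$ and $\mI(\mu) = \mI(\mu,\mu)$. For a vector measure $f$, $\mI_{St}(f)$ is the same energy with kernel $G_{St}$. These are the squared norms in the duals of $\dot H^1$ and $\dot H^1_\sigma$. Consequently, if $\mu$ and $f$ have finite energy and are carried by a finite union of balls $E$,
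\begin{equation} \label{dual}
t^2 \cp(E) \ge 2 t \mu(E) - \mI(\mu), \qquad \mR(E) e \cdot e \ge 2 e \cdot f(E) - \mI_{St}(f)
\end{equation}
for all $t \in \R$, $e \in \R^3$. For any compact set $F$, $\cp(F)$ is the infimum of $\|\na z\|_{L^2}^2$ over $z \in C^\infty_c(\R^3)$ equal to $1$ near $F$. It is subadditive, and $1/\cp(F)$ is the minimum of $\mI$ over probability measures on $F$, reached at the equilibrium measure \cite{Lan}.

\subsection{Proof of Theorem \ref{theo_cluster}}
Subadditivity gives $\kappa \ge 0$. If $|e| = 1$ and $z$ is admissible for $\mR(E) e \cdot e$, then $z \cdot e$ is admissible for the capacity. So $\mR(E) \ge \cp(E) I$, and $X$ is well-defined.

\para
Let $\mu$ be the equilibrium measure of $E$ and $\mathcal K = \iint G_{St}(x-y) d\mu(x) d\mu(y)$. As in \cite{BWGH}, the choice $f = \mu \, \mathcal K^{-1} e$ in \eqref{dual} yields $\mR(E) \ge \mathcal K^{-1}$. Since $\tr G_{St} = 2G$, we get $\tr \mR(E)^{-1} \le 2/\cp(E)$, that is $\tr X \le 3\kappa$.

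\para
For $\omega \in S^2$, let $\Pi_\omega$ be the orthogonal projection on $\omega^\perp$. We claim that
\begin{gather}
|\mR(E)| \le \frac{3\pi}{4} \sup_\omega \cp(\Pi_\omega E), \label{shadow1} \\
\frac{1}{\cp(\Pi_\omega E)} \ge \frac{1}{\cp(E)} + \Big( \frac{\pi}{2} - 1 \Big) \frac{1}{4\pi A} \quad \text{for all } \omega. \label{shadow2}
\end{gather}
They imply $6\pi A/|\mR(E)| \ge 1 + \frac{2}{\pi}\kappa$, which is the remaining inequality.

\para
To prove \eqref{shadow1}, let $\gamma > \sup_\omega \cp(\Pi_\omega E)$. A function equal to $1$ near $\Pi_{\omega_0} E$ equals $1$ on $\Pi_\omega E$ for $\omega$ close to $\omega_0$. By compactness of $S^2$, there is a measurable map $\omega \mapsto Z_\omega \in C^\infty_c(\R^3)$, taking finitely many values, with $Z_\omega = 1$ on $\Pi_\omega E$ and $\|\na Z_\omega\|_{L^2}^2 \le \gamma$. Given $|e| = 1$, we set
$$ z(x) = 3 \fint_{S^2} (\omega \cdot e) \, \omega \, Z_\omega(\Pi_\omega x) \, d\omega. $$
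This field is smooth and equals $e$ on $E$. It is divergence-free, because $Z_\omega \circ \Pi_\omega$ is constant in the direction $\omega$. For large $x$, only a set of directions of measure $O(|x|^{-2})$ contributes to $z(x)$ and $\na z(x)$, so that $z \in \dot H^1_\sigma$.

\para
Spherical coordinates with axis $x$ give
\begin{equation} \label{xray}
\fint_{S^2} \frac{\omega \otimes \omega}{|\Pi_\omega x|} \, d\omega = \frac{\pi}{8|x|} (I + \hat x \otimes \hat x).
\end{equation}
Indeed, for $|x| = 1$, the eigenvalue along $x$ is $\frac12 \int_0^\pi \cos^2 = \frac{\pi}{4}$, and the two others are $\frac14 \int_0^\pi \sin^2 = \frac{\pi}{8}$. Let $f \in C^\infty_c(\R^3)^3$, and let $m_\omega$ be the image of the measure $(f \cdot \omega) dx$ by $\Pi_\omega$. By \eqref{xray} and Fubini's theorem,
$$ \fint_{S^2} \mI(m_\omega) \, d\omega = \frac{\pi}{4} \mI_{St}(f). $$
This is a form of the Plancherel identity for the ray transform of vector fields, see \cite{Sha}. The Cauchy-Schwarz inequality now gives
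$$ \Big| \int f \cdot z \Big| = \Big| \fint_{S^2} 3 (\omega \cdot e) \int Z_\omega \, dm_\omega \, d\omega \Big| \le (3\gamma)^{1/2} \Big( \frac{\pi}{4} \mI_{St}(f) \Big)^{1/2}. $$
As $\mI_{St}(f) \le \|f\|^2_{\dot H^{-1}}$, we obtain $\|\na z\|_{L^2}^2 \le \frac{3\pi}{4}\gamma$, hence \eqref{shadow1}.

\para
For \eqref{shadow2}, we need the following fact, proved below.
\begin{lemma} \label{lem_sphere}
Let $\nu$ be a finite positive measure on a sphere, symmetric with respect to the equatorial plane orthogonal to $\omega$. Its image $m$ by $\Pi_\omega$ satisfies $\mI(m) \ge \frac{\pi}{2} \mI(\nu)$.
\end{lemma}
\noindent
We split the equilibrium measure of $\Pi_\omega E$ as $m = \sum_i m_i$, where $m_i \ge 0$ is carried by the shadow of the $i$-th ball and has mass $|m_i|$. Let $\nu_i$ be the symmetric measure on the $i$-th sphere whose image is $m_i$. Since $\Pi_\omega$ does not increase distances, $\mI(m_i,m_j) \ge \mI(\nu_i,\nu_j)$. Using the lemma for $i = j$,
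$$ \frac{1}{\cp(\Pi_\omega E)} = \mI(m) \ge \mI\Big( \sum_i \nu_i \Big) + \Big( \frac{\pi}{2} - 1 \Big) \sum_i \mI(\nu_i) \ge \frac{1}{\cp(E)} + \Big( \frac{\pi}{2} - 1 \Big) \sum_i \frac{|m_i|^2}{4\pi a_i}. $$
As $\sum_i |m_i| = 1$, the last sum is at least $\frac{1}{4\pi A}$. This proves \eqref{shadow2} and the theorem.

\para
{\bf Proof of Lemma \ref{lem_sphere}}. We may take the unit sphere and $\omega = e_3$. For $\xi \in S^2$, let $J(\xi) \in [0,\infty]$ be the squared $L^2$ norm of the image of $\nu$ by $x \mapsto x \cdot \xi$, with $J(\xi) = \infty$ if this image has no $L^2$ density. We compute it by Fourier transform, and by expansion in Legendre polynomials on $[-1,1]$:
$$ J(\xi) = \frac{1}{2\pi} \int_\R |\hat\nu(k\xi)|^2 dk = \sum_{l \ge 0} \frac{2l+1}{2} Y_l(\xi)^2, \qquad Y_l(\xi) = \int P_l(x \cdot \xi) d\nu(x). $$
Here $Y_l$ is a spherical harmonic of degree $l$, even in $\xi_3$. Denoting by $S^1$ the equator, we have
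$$ \mI(\nu) = \frac{1}{(2\pi)^3} \int_{\R^3} \frac{|\hat\nu(k)|^2}{|k|^2} dk = \frac{1}{2\pi} \fint_{S^2} J, \qquad \mI(m) = \frac{1}{(2\pi)^2} \int_{\R^2} \frac{|\hat\nu(k,0)|^2}{2|k|} dk = \frac14 \fint_{S^1} J. $$
It is therefore enough to show that $\fint_{S^1} Y_l^2 \ge \fint_{S^2} Y_l^2$. The standard harmonics $Y_l^r$, $|r| \le l$, are orthogonal both on $S^2$ and on $S^1$, and those that are even in $\xi_3$ have $l+r = 2j$, $l-r = 2k$ with integers $j,k \ge 0$. We normalize them by $\fint_{S^2} |Y_l^r|^2 = 1$. From the classical value $|P_l^r(0)| = (l+r-1)!!/(l-r)!!$, $r \ge 0$, we get on the equator
$$ |Y_l^{\pm r}|^2 = (2l+1) \frac{(l-r)!}{(l+r)!} P_l^r(0)^2 = (2l+1) c_j c_k, \qquad c_j = \prod_{i=1}^j \frac{2i-1}{2i}. $$
Since $\big(\frac{2i-1}{2i}\big)^2 \ge \frac{4i-3}{4i+1}$, we have $c_j \ge (4j+1)^{-1/2}$. As $\sqrt{(4j+1)(4k+1)} \le 2l+1$, it follows that $|Y_l^{\pm r}|^2 \ge 1$ on $S^1$, which ends the proof.

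\subsection{Proof of Theorem \ref{theo_limit}} \label{sub_limit}
A given subsequence can converge to at most one pair. Indeed, the limit solutions determine $\int V \varphi^2$ for all test functions, and $\int M \varphi \cdot \varphi$ for all divergence-free test fields. Taking such fields of the form $\chi(x) \cos(k \xi \cdot x) e + O(1/k)$, with $\xi \perp e$ and $k \to \infty$, one recovers $\int \chi^2 M e \cdot e$.

\para
For an open ball $D$, let $E_n^D$ be the union of the $B_i$ with $x_i \in D$. The link with finite clusters is the following.
\begin{lemma} \label{lem_loc}
Under \eqref{H0}-\eqref{H1}, any subsequence has a further subsequence that converges to an effective pair, with $V + |M| \le C\rho$, and such that for every ball $D$ of radius $\delta$,
$$ \limsup_n \Big( \Big| \cp(E_n^D) - \int_D V \Big| + \Big| \mR(E_n^D) - \int_D M \Big| \Big) \le C \delta |D|. $$
\end{lemma}
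\noindent
Let us first conclude from the lemma. There is nothing to prove where $\rho = 0$. By \eqref{H0}, the sum $A_n^D$ of the radii in $E_n^D$ tends to $\int_D \rho$. So if $x$ is a Lebesgue point of $(\rho,V,M)$ with $\rho(x) > 0$, we can find balls $D_k$ shrinking to $x$ and $n_k \to \infty$ such that
\begin{equation} \label{blowup}
\frac{1}{|D_k|} \Big( A_{n_k}^{D_k}, \ \cp(E_{n_k}^{D_k}), \ \mR(E_{n_k}^{D_k}) \Big) \rightarrow \big( \rho(x), V(x), M(x) \big).
\end{equation}
The inequalities of the previous paragraph are homogeneous in $(A,\cp,\mR)$, and include $\cp(E) I \le \mR(E) \le \frac{3\pi}{4} \cp(E) I$. Passing to the limit in them gives the theorem.

\para
{\bf Proof of Lemma \ref{lem_loc}}. We use oscillating test functions as in \cite{CM,All,GV}, but we define them by minimization. We treat the Stokes case. The scalar case is identical, without the corrections of the divergence.

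\para
{\em Step 1: liftings.} By cut-off, the Bogovskii operator and scaling, a divergence-free $v \in H^1(B_i)^3$ has a divergence-free extension $\mL_i v \in H^1_0(B(x_i,\frac{c}{2n}))^3$ with
\begin{equation} \label{lift}
n^2 \|\mL_i v\|_{L^2}^2 + \|\na \mL_i v\|_{L^2}^2 \le C \big( n^2 \|v\|_{L^2(B_i)}^2 + \|\na v\|_{L^2(B_i)}^2 \big).
\end{equation}
The balls $B(x_i,\frac{c}{2n})$ are disjoint by \eqref{H1}. As in \cite{GV}, we deduce the following property.
\begin{quote}
(P) If $h_n \to 0$ in $L^4$, with support in a fixed compact set, and if $h_n = 0$ on some of the balls $B_i$, there is $b_n \to 0$ in $H^1(\R^3)^3$, vanishing on these balls, with $\dv b_n = h_n$.
\end{quote}
Indeed, $\beta_n = \na \Delta^{-1} h_n$ tends to zero in $H^1 \cap L^\infty$, and $n^2 |E_n|$ is bounded. We take $b_n = \beta_n - \sum_i \mL_i \beta_n$, the sum being over the balls in question.

\para
{\em Step 2: correctors.} Fix $j \in \{1,2,3\}$, and call admissible a divergence-free $H^1$ field equal to $e_j$ on $E_n$. The field $\zeta_n = \sum_i \mL_i e_j$ is admissible, bounded in $H^1$, and tends to zero in $L^2$. Let $m_{n,k}$ be the minimum of $\|\na z\|_{L^2}^2 + k \|z\|_{L^2}^2$ over admissible fields. After extraction, $m_{n,k} \to m_k$ for every integer $k \ge 1$, and $m_k$ increases to a finite limit $m_\infty$. We choose $k_n \to \infty$ slowly enough that $m_{n,k_n} \to m_\infty$, and call $z_n^j$ the corresponding minimizer.

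\para
Any admissible sequence tending to zero in $L^2$ has Dirichlet energy at least $m_\infty - o(1)$. So $z_n^j \to 0$ in $L^2$ and $\|\na z_n^j\|_{L^2}^2 \to m_\infty$. Comparing with $z_n^j + s w_n$ for small $s$ of both signs, we find that $\int \na z_n^j : \na w_n \to 0$ whenever $w_n$ is divergence-free, bounded in $H^1$, zero on $E_n$, and tends to zero in $L^2$.

\para
Now let $\chi \in C^\infty_c(\R^3)$, and let $v_n \rightharpoonup 0$ in $\dot H^1_\sigma$ with $\chi v_n = 0$ on $E_n$. By Rellich's theorem, (P) applies to $h_n = \dv (\chi v_n) = \na\chi \cdot v_n$. The choice $w_n = \chi v_n - b_n$ gives
\begin{equation} \label{ortho}
\int \chi \na z_n^j : \na v_n \rightarrow 0.
\end{equation}
After a last extraction, $\na z_n^j : \na z_n^k$ converges locally weakly to a measure $M_{jk}$, and the matrix $M$ is symmetric and nonnegative. For $\chi \ge 0$, we use \eqref{ortho} with $v_n = z_n^j - \zeta_n$, then the Cauchy-Schwarz inequality, \eqref{lift} and \eqref{H0}:
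$$ \int \chi \, dM_{jj} \le \limsup_n \int \chi |\na \zeta_n|^2 \le C \int \chi \rho. $$
Hence $M$ is a function, and $|M| \le C\rho$.

\para
{\em Step 3: the limit equation.} Let $\varphi \in C^\infty_c(\R^3)^3$ be divergence-free. The field $\sum_k \varphi_k z_n^k$ equals $\varphi$ on $E_n$, and (P) applies to its divergence. We obtain a divergence-free $\phi_n \rightharpoonup 0$ with
$$ \phi_n = \varphi \ \text{ on } E_n, \qquad \na\phi_n - \sum_k \varphi_k \na z_n^k \rightarrow 0 \ \text{ in } L^2. $$
We claim that if $v_n \rightharpoonup v$ in $\dot H^1_\sigma$ and $\chi v_n = 0$ on $E_n$, then
\begin{equation} \label{key}
\int \chi \na z_n^j : \na v_n \rightarrow - \int \chi \, (Mv)_j.
\end{equation}
For $v_n = \varphi - \phi_n$, this follows from the definition of $M$, and moreover $\|\na v_n\|_{L^2}^2 \to \|\na\varphi\|_{L^2}^2 + \int M\varphi \cdot \varphi$. By density of such $\varphi$ in $\dot H^1_\sigma$ and a diagonal argument, any $v$ is the weak limit of one sequence that vanishes on $E_n$ and satisfies \eqref{key}. By \eqref{ortho}, all other sequences satisfy \eqref{key} too. The same holds along any further subsequence.

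\para
The solutions $u_n$ of \eqref{Sto} are bounded in $\dot H^1_\sigma$. We test \eqref{Sto} with $\varphi - \phi_n$, and use \eqref{key} with $\chi = \varphi_j$. Any accumulation point $u$ satisfies
$$ \int \na u : \na\varphi + \int M u \cdot \varphi = \int g \cdot \varphi. $$
By uniqueness, $u_n$ converges weakly to the solution of \eqref{Sto_eff}.

\para
{\em Step 4: localization.} Let $|e| = 1$ and $z_n = \sum_j (e \cdot e_j) z_n^j$. If $\chi = 1$ near $\overline D$, we correct the divergence of $\chi z_n$ by (P), applied to the balls of $E_n^D$. This gives $\limsup \mR(E_n^D) e \cdot e \le \int \chi^2 M e \cdot e$, and then
$$ \limsup_n \mR(E_n^D) e \cdot e \le \int_D M e \cdot e. $$
Conversely, let $y_n$ be the minimizer for $\mR(E_n^D) e \cdot e$. Along a subsequence that realizes the lower limit, $y_n \rightharpoonup y$ with $\|\na y\|_{L^2}^2 \le C|D|$. So $\|y\|_{L^1(D)} \le |D|^{5/6} \|y\|_{L^6} \le C\delta|D|$. Take $\chi \in C^\infty_c(D)$ with $0 \le \chi \le 1$, and a divergence-free test field $\varphi$ equal to $e$ on $D$. By \eqref{key} with $v_n = y_n - \varphi$,
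$$ \|\na y_n\|_{L^2}^2 \ge \int \chi \big( 2 \na z_n : \na y_n - |\na z_n|^2 \big) \rightarrow \int \chi \, M e \cdot (e - 2y). $$
Letting $\chi \to 1_D$, we get $\liminf \mR(E_n^D) e \cdot e \ge \int_D M e \cdot e - C\delta|D|$, and the lemma is proved.

\subsection{Proof of Theorem \ref{theo_sharp}}
In this paragraph, $E$ is a union of $N$ unit balls whose centers $y_i$ are at mutual distance at least $L \gg 1$. Such balls can be replaced by points, with an error per ball that is uniform in $N$.
\begin{lemma} \label{lem_point}
Let $|e| = 1$, and let $F_1, \dots, F_N \in \R^3$ satisfy $|F_i| + \sum_{j \neq i} \frac{|F_j|}{|y_i - y_j|} \le \Lambda$ for all $i$. Set $U_i = \sum_{j \neq i} G_{St}(y_i - y_j) F_j$. Then
$$ \sum_i \Big( 2 F_i \cdot e - F_i \cdot U_i - \frac{|F_i|^2}{6\pi} \Big) - \eps N \le \mR(E) e \cdot e \le \sum_i \Big( F_i \cdot U_i + 6\pi |e - U_i|^2 \Big) + \eps N, $$
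where $\eps = \eps(L,\Lambda) \to 0$ as $L \to \infty$. The same bounds hold for $\cp(E)$, with scalar $F_i$, and with $1$, $G$, $4\pi$ in place of $e$, $G_{St}$, $6\pi$.
\end{lemma}
\noindent
We postpone its proof, and show that for all $t \in [\frac34,\frac56]$,
\begin{equation} \label{support}
|\mR(E)| \le 2t^2 \cp(E) + \big( 24\pi (1-t)^2 + o(1) \big) N.
\end{equation}
Here and below, $o(1)$ tends to zero as $L \to \infty$, uniformly in $N$ and in the positions.

\para
The forces $F_i$ will be chosen by a nonlinear rule, which switches them off where the balls are crowded. For $\psi \ge 0$, let
$$ \Theta(\psi) = \max \Big( 0, \ \min \Big( \frac23 (t - \psi), \ 1 - \frac32 \psi \Big) \Big). $$
This function is continuous, has values in $[0,1]$, and is positive exactly for $\psi < \frac23$. By Brouwer's theorem, there is $\theta \in [0,1]^N$ such that
$$ \theta_i = \Theta(\psi_i), \qquad \psi_i := 6\pi \sum_{j \neq i} \theta_j G(y_i - y_j). $$
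Let $\sigma_i^\ell$ be the uniform probability on the sphere of center $y_i$ and radius $\ell$. For $\ell = \sqrt L$, consider $\Psi = 6\pi \sum_j \theta_j G \star \sigma_j^\ell$. If $\theta_i > 0$, then $\psi_i < \frac23$, so that $\Psi \le \frac23 (1 - \ell/L)^{-1} + \frac{3}{2\ell}$ on the support of $\sigma_i^\ell$. By the maximum principle, this bound holds in all of $\R^3$. As $\psi_i \le \Psi(y_i)$, we obtain
\begin{equation} \label{maxp}
\psi_i \le \frac23 + o(1) \quad \text{for all } i.
\end{equation}
We can thus apply Lemma \ref{lem_point} to $F_i = 12\pi\theta_i e$, with an absolute constant $\Lambda$. By the formula for $G_{St}$, we have $U_i = \psi_i e + T_i e$, where $T_i$ is a nonnegative symmetric matrix of trace $\psi_i$. Setting $\tau_i = T_i e \cdot e \in [0,\psi_i]$, we have $|T_i e|^2 \le \psi_i \tau_i$, and so
$$ \frac{1}{6\pi} \mR(E) e \cdot e \le \sum_i \Big( 2\theta_i\psi_i + (1-\psi_i)^2 + \tau_i (2\theta_i - 2 + 3\psi_i) \Big) + o(1) N. $$
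The factor $2\theta_i - 2 + 3\psi_i$ is nonpositive if $\psi_i \le \frac23$, and is $o(1)$ otherwise, by \eqref{maxp}. On the other hand, \eqref{dual} with $\mu = 6\pi \sum_i \theta_i \sigma_i^1$ reads
$$ \frac{t^2}{6\pi} \cp(E) \ge \sum_i \Big( 2t\theta_i - \theta_i\psi_i - \frac32 \theta_i^2 \Big). $$
Therefore,
$$ \frac{\mR(E) e \cdot e - 2t^2 \cp(E)}{6\pi} \le \sum_i q(\psi_i) + o(1) N, \qquad q(\psi) := 3\Theta(\psi)^2 - 4\Theta(\psi)(t-\psi) + (1-\psi)^2. $$
Inequality \eqref{support} follows if $q \le 4(1-t)^2$ on $[0,1]$. Let $\psi_* = \frac{6-4t}{5} \in (0,\frac23)$.
\begin{itemize}
\item On $[0,\psi_*]$, $\Theta = \frac23(t-\psi)$ and $q = 4(1-t)^2 - \frac13 (\psi + 3 - 4t)^2$.
\item On $[\frac23,1]$, $q = (1-\psi)^2 \le \frac19 \le 4(1-t)^2$, because $t \le \frac56$.
\item On $[\psi_*,\frac23]$, $\Theta = 1 - \frac32\psi$, and $q$ is a quadratic polynomial with leading coefficient $\frac74$. It is convex, so its maximum is at an endpoint, where the bound is known.
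\end{itemize}
This proves \eqref{support}.

\para
Under \eqref{H1s}, we apply \eqref{support} to the dilated sets $n E_n^D$, with $L = n d_n$. By \eqref{blowup}, at every Lebesgue point with $\rho > 0$,
$$ |M| \le 2t^2 V + 24\pi\rho (1-t)^2 \quad \text{for all } t \in [\tfrac34,\tfrac56]. $$
Suppose that $|M| \ge 4\pi\rho$. By Theorem \ref{theo_limit}, $V > 0$ and $\alpha := |M|/(6\pi\rho) \in [\frac23,1]$. We may then take $t = 1 - \frac{\alpha}{4}$, and we find
$$ \alpha t = \alpha - \frac{\alpha^2}{4} \le \frac{4t^2}{3(1+\kappa)}, \qquad \text{that is} \qquad \frac{1}{\alpha} - 1 \ge \frac34 \kappa. $$
As $\frac1\alpha - 1$ is the smallest eigenvalue of $X$, and $\tr X \le 3\kappa$, the theorem follows.

\para
{\bf Proof of Lemma \ref{lem_point}}. We spread the forces over spheres, as in Rotne and Prager \cite{RP}. For $1 \le \ell \le L/4$, let $f = \sum_i F_i \sigma_i^\ell$ and $v = G_{St} \star f$. In $B(y_i,\ell)$, one has $G_{St} \star \sigma_i^\ell = \frac{1}{6\pi\ell} I$. As $\sum_{j \neq i} |F_j| |y_i - y_j|^{-2} \le \Lambda/L$, it follows that
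\begin{equation} \label{local}
\Big| v - U_i - \frac{F_i}{6\pi\ell} \Big| \le \frac{C\Lambda\ell}{L}, \qquad |\na v| \le \frac{C\Lambda}{L} \qquad \text{in } B(y_i,\ell).
\end{equation}
Consequently,
$$ \|\na v\|_{L^2}^2 = \mI_{St}(f) = \sum_i \Big( F_i \cdot U_i + \frac{|F_i|^2}{6\pi\ell} \Big) + O\Big( \frac{\Lambda^2 \ell}{L} \Big) N. $$
With $\ell = 1$, \eqref{dual} gives the lower bound.

\para
For the upper bound, fix $\eta > 0$. By truncating the Stokes flow of a translating ball, we find $R \ge 2$ and a matrix field $W$ supported in $B(0,R)$, with divergence-free columns, such that $W = I$ on the unit ball and $\|\na (W\xi)\|_{L^2}^2 \le (6\pi + \eta)|\xi|^2$ for all $\xi$. We take $\ell = \sqrt L > R$ and
$$ z = v + \sum_i w_i, \qquad w_i = W(\cdot - y_i)(e - U_i) + \mL_i(U_i - v), $$
where $\mL_i$ is now the lifting \eqref{lift} at unit scale, supported in $B(y_i,2)$. Then $z$ is divergence-free, $z = e$ on $E$, and the $w_i$ have disjoint supports. By \eqref{local},
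$$ \|\na w_i\|_{L^2}^2 + 2 \Big| \int \na v : \na w_i \Big| \le (6\pi + \eta) |e - U_i|^2 + C_{\eta,\Lambda} L^{-1/2}. $$
Since $|U_i| \le C\Lambda$ and $\eta$ is arbitrary, the upper bound follows. The scalar case is the same.

\subsection{Proof of Theorem \ref{theo_real}}
{\em Step 1: reduction.} Let $K$ be a large cube around the support of $\rho$. The set of triples $(\rho,V,M)$ that can be realized by configurations in $K$ is closed under bounded a.e. convergence. Indeed, the solutions of \eqref{Diff_eff} and \eqref{Sto_eff} are continuous for this convergence. One concludes by a diagonal argument, because it is enough to consider a countable dense set of sources $g$, and because the weak topologies involved are metrizable on bounded sets.

\para
We replace $\rho$ by its averages on dyadic cubes, the value $X = \infty$ by large multiples of $I$, and $X$ by dyadic step functions with values in $\mC$. We may thus assume that $\rho > 0$ and $X \in \mC$ are constant on each of finitely many disjoint open cubes $Q$, and that $\rho = 0$ elsewhere.

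\para
{\em Step 2: one cluster.} Fix such a cube. By diagonalizing the nonnegative matrix $X - \frac14 (\tr X) I$, we can write in a suitable orthonormal basis
$$ X = \sum_{k=1}^3 s_k (I + e_k \otimes e_k), \qquad s_k \ge 0, \qquad \kappa = \frac43 \sum_{k=1}^3 s_k. $$
Each term will come from the classical logarithmic interaction in a long row of beads, and the cluster will be a row of rows of rows. For $L \gg 1$, let $N_k = \lceil \exp(2 s_k L/3) \rceil$, $N = N_1 N_2 N_3$, and
$$ y_i = \sum_{k=1}^3 \ell_k i_k e_k, \qquad 1 \le i_k \le N_k, \qquad \ell_1 = L, \quad \ell_2 = L N_1, \quad \ell_3 = L N_1 N_2. $$
The mutual distances of these $N$ points lie between $L$ and $3LN$.

\para
Given $i$, we sort the indices $j \neq i$ according to the largest $k$ with $j_k \neq i_k$, and to the value $d = j_k - i_k$. For each such pair $(k,d)$ there are $\ell_k/L$ indices $j$, and for each of them $y_j - y_i = \ell_k (d e_k + h)$ with $h \perp e_k$, $|h| \le 2$. Their total contribution to $\sum_j G_{St}(y_i - y_j)$ is therefore
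$$ \frac{I + e_k \otimes e_k}{8\pi L |d|} + O\Big( \frac{1}{L d^2} \Big). $$
The sum of $1/|d|$ over the admissible $d$ is $\log i_k + \log (N_k + 1 - i_k) + O(1)$. The same computation applies to $G$. As $\log N_k = \frac23 s_k L + O(1)$, we get
\begin{equation} \label{rows}
6\pi \sum_{j \neq i} G_{St}(y_i - y_j) = X + O(\eps_i), \qquad 4\pi \sum_{j \neq i} G(y_i - y_j) = \kappa + O(\eps_i),
\end{equation}
where
$$ \eps_i = \frac1L \Big( 1 + \sum_{k=1}^3 \log \frac{N_k^2}{i_k (N_k + 1 - i_k)} \Big). $$
The $\eps_i$ are bounded uniformly in $i$ and $L$, and their average over $i$ is $O(1/L)$.

\para
{\em Step 3: the configuration.} For large $n$, we take $L = \log\log n$, so that $LN$ is bounded by a power of $\log n$. We cut $Q$ into $\lfloor (n\rho|Q|/N)^{1/3} \rfloor^3$ equal cubes, of side $h_n \sim (N/(n\rho))^{1/3}$. At the center of each, we put a copy of the cluster scaled by $\frac1n$. Its diameter is $o(h_n)$. Doing so in all the cubes $Q$ uses at most $n$ and at least $n - o(n)$ balls. The remaining ones are put on a grid of mesh $n^{-1/3}$, in a part of $K$ away from the cubes $Q$. Assumptions \eqref{H0} and \eqref{H1s} hold.

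\para
Let $D$ be a ball of radius $\delta \le 1$ with $\overline D \subset Q$. For $x_i \in D$ and $n$ large, the centers $x_j \in D$ that belong to other clusters satisfy
$$ \frac1n \sum_j \frac{1}{|x_i - x_j|} \le \frac{CN}{n h_n^3} \int_{|y| \le 3\delta} \frac{dy}{|y|} \le C\delta^2. $$
By this bound and \eqref{rows}, Lemma \ref{lem_point} applies to $n E_n^D$ with $F_i = F := 6\pi (I+X)^{-1} e$, and with $\Lambda$ independent of $n$. The clusters cut by $\pa D$ contain $o(n)$ balls. For all other balls of $E_n^D$,
$$ U_i = X (I+X)^{-1} e + O(\eps_i + \delta^2) = e - \frac{F}{6\pi} + O(\eps_i + \delta^2), $$
so that the summands in both bounds of the lemma equal $F \cdot e + O(\eps_i + \delta^2)$. We argue likewise for the capacity, with $F = 4\pi/(1+\kappa)$. Scaling back,
$$ \limsup_n \Big( \big| \cp(E_n^D) - |D| V \big| + \big| \mR(E_n^D) - |D| M \big| \Big) \le C\delta^2 |D|, $$
where $(V,M)$ is given by \eqref{defX}. By Lemma \ref{lem_loc}, every effective pair equals $(V,M)$ almost everywhere in the cubes $Q$, and vanishes elsewhere. Hence the whole sequence converges, and the proof is complete.

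\section{Further discussion of the hypotheses} \label{sec_disc}
We first explain how Theorem \ref{theo_limit} contains Theorems 1 and 2 of \cite{GV}, in a quantitative form. Assume \eqref{H0}-\eqref{H1}, and that the defect in \eqref{PV},
$$ \Gamma = \limsup_n \frac{1}{n^2} \sum_{i \neq j} \frac{1}{|x_i - x_j|} - \iint \frac{\rho(x)\rho(y)}{|x-y|} dx dy, $$
is finite. Then every effective pair satisfies
\begin{equation} \label{defect}
\int (4\pi\rho - V) \le \frac{4\pi\Gamma}{1+\Gamma}, \qquad \int \tr (6\pi\rho I - M) \le \frac{18\pi\Gamma}{1+\Gamma}.
\end{equation}
To see this, let $\sigma_i$ be the uniform probability on $\pa B_i$, and let $\Phi_n = 4\pi G \star (\frac1n \sum_i \sigma_i - \rho)$ be the approximate corrector of \cite{GV}. Since $G \star \rho$ is continuous, $\limsup \|\na\Phi_n\|_{L^2}^2 = 4\pi(1+\Gamma)$. Let $z_n$ be the scalar corrector from the proof of Lemma \ref{lem_loc}, and let $\chi \in C^\infty_c(\R^3)$ equal $1$ near $K$. Then
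$$ \int \na(\chi z_n) \cdot \na\Phi_n = 4\pi \Big( 1 - \int \rho z_n \Big) \rightarrow 4\pi, \qquad \|\na(\chi z_n)\|_{L^2}^2 \rightarrow \int V. $$
The Cauchy-Schwarz inequality gives $\int V \ge 4\pi/(1+\Gamma)$, which is the first bound. The second follows, because $\tr M \ge 9/\tr M^{-1} \ge \frac92 V$ on $\{V > 0\}$, by \eqref{bounds}.

\para
By Theorem \ref{theo_limit}, both $4\pi\rho - V$ and $6\pi\rho I - M$ are nonnegative. So \eqref{PV} alone implies $V = 4\pi\rho$ and $M = 6\pi\rho I$, for the whole sequence. Now, assumption (H2) of \cite{GV} requires among other things that
$$ \frac1n \sum_i \fint_{B_i} \Big| \frac1n \sum_{j \neq i} G(x - x_j) - G \star \rho(x) \Big|^2 dx \rightarrow 0. $$
This implies \eqref{PV}, by the Cauchy-Schwarz inequality and the mean value formula. Assumption (H2') requires the same with $G_{St}$, whose trace is $2G$, so it implies \eqref{PV} as well.

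\para
We end with what is left open. We have not proved that \eqref{closure} is necessary where $0 < |M| < 4\pi\rho$, nor when \eqref{H1s} is replaced by \eqref{H1}. In these cases, Theorem \ref{theo_limit} gives the necessary condition
$$ X \ge \frac{2}{3\pi} (\tr X) I, \qquad \frac{2}{3\pi} \approx 0.212, $$
while Theorem \ref{theo_real} shows that the same condition with $\frac14$ is sufficient. The gap would be closed, and Corollary \ref{coro} c) would hold without these restrictions, if the constant $\frac2\pi$ in Theorem \ref{theo_cluster} could be raised to $\frac34$. We do not know whether this is possible.

\end{document}
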